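# INCIDENCE DIVISORS IN SINGULAR SPACES, WITHOUT FINITENESS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

This article removes two hypotheses from the construction of the incidence divisor by Barlet and Kaddar [BK]: generic finiteness of the incidence and, when the pole $Y$ is a locally complete intersection, smoothness of the ambient space. It also determines on which parameter spaces the divisor is effective.

Let $(X_s)_{s\in S}$ be an analytic family of closed $n$-cycles in a complex space $Z$, with $S$ reduced. Let $|X|\subset S\times Z$ be the support of its graph, with projections $\pi:|X|\to S$ and $p:|X|\to Z$. For $Y$ of codimension $n+1$ in $Z$, put
$$I=p^{-1}(|Y|),\qquad T=\pi(I),\qquad R=\{s\in S:\ \dim I_s>0\}.$$
We consider three conditions.

- **(P)** $I$ is proper over $S$. Then $T$ and $R$ are analytic.
- **(C2)** (P) holds, $T$ is nowhere dense in $S$, and $R$ is nowhere dense in $T$.
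- **(C1)** (C2) holds and $R$ is empty.

Barlet and Magnússon [BMg] constructed an effective Cartier divisor with support $T$ under (C1), for $Y$ a locally complete intersection. For $Z$ smooth, Kaddar [K] obtained a line bundle by integrating Deligne cohomology classes, and [BK] obtained a Cartier divisor for every cycle $Y$ satisfying (C2). Answering a question of Mazur, Ross [Ro] dispensed with generic finiteness when $Z$ is a smooth projective variety and $S$ is the closure of the locus of disjoint pairs in a product of seminormal Chow varieties. Li [L] constructed the related Deligne pairings for projective equidimensional morphisms over a normal base. Two questions remain.

**[Q1]** Is (P) enough, with no projectivity, no seminormality of $S$ and no smoothness of $Z$?

**[Q2]** When is the divisor effective?

**Theorem 1 (§2) answers [Q1] positively**, both for a locally complete intersection in any complex space and for any cycle, fixed or moving, in a manifold. Under (P) we obtain a line bundle with a trivialization on $S-T$, compatible with every base change. When $T$ is nowhere dense this is a Cartier divisor, and its multiplicities are intersection numbers, excess included.

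**Theorem 2 (§4) answers [Q2].** Impose (C2) on each local branch of $S$. Then all incidence divisors are effective if and only if every continuous function holomorphic off codimension two is holomorphic. The introduction of [BK] announces effectivity under (C2) for every reduced $S$, although its theorem does not state it. We show that this fails, for any construction with the expected Weil divisor.

In §1 we define a trace, following the idea of [K]. The new steps in §2 are a Deligne class for a locally complete intersection in a singular space, constructed in the Appendix, and a proof of meromorphy by deformation to the normal cone. The functorial properties are proved in §3, and §4 treats effectivity.

## 1. A trace.

Spaces are finite dimensional and countable at infinity. We use the following facts from [B], [BM].

- Analytic families of cycles are stable under base change, restriction to open sets, sums, products, and direct images by maps proper on the graph. In manifolds they are stable under inverse images of the expected dimension.
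- The fibres of a holomorphic function on a pure dimensional cycle, non-constant on each component, form an analytic family. Every family over a disc is the family of fibres of its graph.

Let $\Omega^j_Z$ denote the Kähler differentials, and put
$$\mathbb Z(k)_{\mathcal D}=[(2i\pi)^k\mathbb Z\to\mathcal O_Z\to\cdots\to\Omega_Z^{k-1}],\qquad K=\mathbb Z(n+1)_{\mathcal D}.$$
The differential $d$ induces $\delta:\mathbb Z(k)_{\mathcal D}\to\Omega^k_Z[-k]$. Signs written $\pm$ depend only on dimensions.

Restrictions of sheaves to subsets are sheaf-theoretic. Thus the stalk of $R^k\pi_!p^{-1}\mathcal F$ at $s$ is $H^k_c(|X_s|,\mathcal F)$. The next two lemmas are classical ([Re], [B], [BV]); we prove them in the form we need.

**Lemma 1.** *If $A\subset Z$ is analytic of dimension $\le n$ and $\mathcal F$ is coherent on $Z$, then $H^k_c(A,\mathcal F)=0$ for $k>n$.*

**Proof.** We use descending induction on $k$, for all $(Z,A,\mathcal F)$ at once. The case $k>2n$ is topological. Vanishing in degree $k+1$ and Mayer–Vietoris give:

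$(*)$ $H^k_c(A,-)$ is right exact on coherent sheaves, and $\bigoplus_j H^k_c(V_j,\mathcal F)\to H^k_c(A,\mathcal F)$ is onto for every open cover $(V_j)$ of $A$.

So we may assume that $Z$ is a small open set of $\mathbb C^N$ and $\mathcal F=\mathcal O$. We may also assume that there is a finite map $\phi:Z\to U\times B\subset\mathbb C^n\times\mathbb C^{N-n}$, with $\phi_*\mathcal O$ free and $A\subset A'=\phi^{-1}(U\times 0)$.

The Dolbeault resolution in the variables of $U$, with holomorphic parameters in $B$, has length $n$ and is soft on $U\times0$. Hence $H^k_c(A',\mathcal O)=0$. This group surjects onto $H^k_c(A,\mathcal O)$, because $H_c^{k+1}(A'-A,\mathcal O)=0$. ∎

In particular, $(*)$ holds for $k=n$.

**Lemma 2.** *For a section $a$ of $R^n\pi_!p^{-1}\Omega^n_Z$, the function $s\mapsto\int_{X_s}a$ is holomorphic.*

**Proof.** Fix $s_0$. Near a point of $|X_{s_0}|$, the sheaf $\Omega^n_Z$ is generated by finitely many forms $d\ell_1\wedge\cdots\wedge d\ell_n$, where each $\ell$ is the projection onto $U$ of a scale $U\times B$ adapted to $X_{s_0}$. By $(*)$, near $s_0$ the section $a$ is a finite sum of terms $b\,d\ell_1\wedge\cdots\wedge d\ell_n$, where $b$ is a class with coefficients in $\mathcal O_Z$ supported in such a scale.

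By the definition of an analytic family, summation over the sheets of $\ell$ sends holomorphic functions to holomorphic functions of $(s,u)$. It therefore sends $b$ to a section of $R^n\mathrm{pr}_!\mathcal O_{S\times U}$. The integral of this section against $du_1\wedge\cdots\wedge du_n$ is holomorphic in $s$, and it equals the integral of the given term on $X_s$. ∎

Apply Lemma 1 to the triangle $\Omega^{\le n}[-1]\to K\to(2i\pi)^{n+1}\mathbb Z\to$. It gives $H_c^k(|X_s|,K)=0$ for $k>2n+1$. It also shows that $H_c^{2n+1}(|X_s|,K)$ is the quotient of $H^n_c(|X_s|,\Omega^n)$ by the $d$-exact classes and by the classes coming from $H^{2n}_c(|X_s|,(2i\pi)^{n+1}\mathbb Z)$.

Integration on $X_s$ kills the former by Stokes' theorem, and sends the latter into $(2i\pi)^{n+1}\mathbb Z$. So, by Lemma 2,
$$a\longmapsto\Big(s\mapsto\exp\Big(\pm(2i\pi)^{-n}\int_{X_s}a\Big)\Big)\tag{1}$$
defines a morphism $R^{2n+1}\pi_!p^{-1}K\to\mathcal O_S^*$. The sign will be fixed in §2.

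In the derived category, a morphism from a complex with cohomology in degrees $\le k$ to a sheaf placed in degree $k$ is the same as a morphism from its $k$-th cohomology sheaf. We obtain
$$\mathrm{Tr}:R\pi_!p^{-1}K\longrightarrow\mathcal O^*_S[-2n-1].$$
Since $S$ is reduced, identities between such morphisms can be checked on (1), one cycle at a time.

Let $A\subset Z$ be closed, with $I=p^{-1}(A)$ proper over $S$, and put $T=\pi(I)$. For $\xi\in H^{2n+2}_A(Z,K)=\mathrm{Hom}(\mathbb Z_A,K[2n+2])$, define $\Sigma(X,\xi)$ as the composite
$$\mathbb Z_T\to R\pi_*\mathbb Z_I=R\pi_!\mathbb Z_I\xrightarrow{\ \xi\ }R\pi_!p^{-1}K[2n+2]\xrightarrow{\ \mathrm{Tr}\ }\mathcal O^*_S[1].\tag{2}$$
This is an element of $H^1_T(S,\mathcal O_S^*)$, that is, the isomorphism class of a line bundle $L$ with a trivializing section $\sigma$ on $S-T$. It is a pseudo-divisor in the sense of [F]. In a local frame of $L$ we regard $\sigma$ as a function on the complement of $T$, called a *local equation*.

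The functor $R\pi_!$ and formula (1) commute with base change. Hence **$\Sigma(X,\xi)$ commutes with every base change $S'\to S$ of reduced spaces.**

## 2. The main construction.

We work in either of two situations.

**(a)** $Z$ is any complex space, and $Y$ is a closed subspace whose ideal is locally generated by a regular sequence of length $n+1$.

**(b)** $Z$ is a pure dimensional manifold, and $(Y_s)_{s\in S}$ is an analytic family of cycles of codimension $n+1$, possibly constant. Here $I$ is the intersection of the supports of the two graphs.

Assume (P). Let $j:\mathbb D\to S$ be a holomorphic disc with $j^{-1}(T)=\{0\}$, and let $X_{\mathbb D}$ be the graph of the induced family, a cycle of dimension $n+1$. We define an integer $\#(X_{\mathbb D}.Y)$ as in [F, ch. 6 and 19].

In (a), the normal cone of $X_{\mathbb D}$ along the inverse image of $Y$ is an $(n+1)$-cycle $C$ in $\{0\}\times N$, where $N$ is the normal bundle of $Y$. It meets the zero section in a compact set, and $\#(X_{\mathbb D}.Y)$ is the value on $C$ of the Thom class of $N$. In (b), it is the intersection number of the two graphs in $\mathbb D\times Z$.

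**Theorem 1.** *In situation (a) or (b), assume only (P). There is a canonical element $\Sigma_Y=(L,\sigma)$ of $H^1_T(S,\mathcal O_S^*)$ with the following properties.*

*0) If $T$ is nowhere dense, then $\sigma$ is meromorphic, so $\Sigma_Y$ is a Cartier divisor with support in $T$.*

*1) For every disc $j$ as above, $\mathrm{ord}_0\,j^*\sigma=\#(X_{\mathbb D}.Y)$.*

*It is compatible with*

*2) arbitrary base change;*

*3) localization in $Z$, and sums of cycles;*

*4) direct images of cycles;*

*5) inverse images of cycles, in situation (b);*

*6) deformation of $Y$.*

Properties 2) to 6) are made precise in §3.

By Proposition 3 in the Appendix, a subspace $Y$ as in (a) has a class $c_Y\in H^{2n+2}_Y(Z,K)$. It satisfies $h^*c_Y=c_{Y'}$ whenever the inverse image subspace $Y'=h^{-1}(Y)$ is again as in (a), with the same $n$. On a manifold it is the usual cycle class. We define
$$\Sigma_Y=\Sigma(X,c_Y)\ \text{ in (a)},\qquad \Sigma_Y=\Sigma(X\times Y,c_{\Delta_Z})\ \text{ in (b)}.$$
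Here $X\times Y$ is the family $(X_s\times Y_s)$ of cycles of dimension $\dim Z-1$ in $Z\times Z$, and $\Delta_Z$ is the diagonal. Reduction to the diagonal changes neither $I$ nor the intersection numbers. So it suffices to prove 0) and 1) in situation (a).

**Proposition 1.** *In (a), suppose that $S=\mathbb D$, with coordinate $t$, and $T=\{0\}$. Then $\sigma=t^m u$, where $u$ is a unit and $m=\#(X_{\mathbb D}.Y)$.*

**Proof.** Write $X$ for $X_{\mathbb D}$. For $k\ge0$, the class $t^k\delta c_Y$ has compact support on $|X|$. Put
$$J_k=(2i\pi)^{-n-1}\int_X t^k\,\delta c_Y .$$

*First step: $\mathrm{Res}_0(t^k\,d\sigma/\sigma)=\pm J_k$.*

Sending a smooth form $\varphi$ on $|X|$ to the current $\pi_*([X]\wedge\varphi)$ defines a morphism $\pi_*:R\pi_!p^{-1}\Omega^{n+1}_Z\to\Omega^1_{\mathbb D}[-n]$. We claim that
$$d\log\circ\,\mathrm{Tr}=\pm(2i\pi)^{-n}\,\pi_*\circ\delta .$$
It is enough to check this on $R^{2n+1}\pi_!p^{-1}K$. A section of this sheaf comes locally from $R^n\pi_!p^{-1}\Omega^n_Z$, and gives a $\bar\partial$-closed $(n,n)$-form $\varphi$ with support proper over $\mathbb D$. By Fubini's theorem, $\pi_*([X]\wedge\varphi)$ is the function $t\mapsto\int_{X_t}\varphi$. The claim follows because $\partial$ commutes with $\pi_*$.

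Applied to $c_Y$, the claim is an equality in $H^1_{\{0\}}(\mathbb D,\Omega^1)$. Multiplying it by $t^k$ and integrating over $\mathbb D$ gives the first step.

*Second step: $J_0=\pm m$, and $J_k=0$ for $k\ge1$.*

Let $\lambda:M\to\mathbb C$ be the deformation of $Z$ to the normal bundle of $Y$ [F, ch. 5]. If $f$ is a regular sequence defining $Y$, then locally
$$M=\{(z,v,\lambda)\in Z\times\mathbb C^{n+1}\times\mathbb C:\ f(z)=\lambda v\}.$$
Let $\mathcal Y=\{v=0\}\simeq Y\times\mathbb C$. The sequence $(v,f)$ is regular on the ambient product, hence so is $(f-\lambda v,v)$. Thus $\mathcal Y\subset M$ is as in (a). The class $c_{\mathcal Y}$ restricts to $c_Y$ on each fibre $M_\lambda\simeq Z$ with $\lambda\ne0$. On $M_0=N$ it restricts to the class $c_0$ of the zero section.

Let $\mathcal X$ be the closure in $\mathbb D\times M$ of the cycle $X\times\mathbb C^*$. Its fibres $\mathcal X_\lambda$ form an analytic family of $(n+1)$-cycles, with $\mathcal X_\lambda\simeq X$ for $\lambda\neq0$ and $\mathcal X_0=C$. The support of $t^k\delta c_{\mathcal Y}$ meets $|\mathcal X|$ inside $I\times\mathbb C$, and $I$ is compact. By Lemma 2 in dimension $n+1$, the function
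$$\lambda\longmapsto(2i\pi)^{-n-1}\int_{\mathcal X_\lambda}t^k\,\delta c_{\mathcal Y}$$
is holomorphic. It equals $J_k$ for $\lambda\ne0$, hence also for $\lambda=0$.

Now $t$ vanishes on $|C|$, so $J_k=0$ for $k\ge1$. For $k=0$, note that $\delta$ lifts to $K\to\Omega^{\ge n+1}$, and that up to sign the composite $K\to\Omega^\bullet$ factors through $(2i\pi)^{n+1}\mathbb Z$. So $\pm J_0$ is the value on $C$ of the integral class underlying $c_0$. This class restricts to the canonical generator on each fibre $(\mathbb C^{n+1},0)$ of $N$, so it is the Thom class. Thus $J_0=\pm m$.

The two steps show that $d\sigma/\sigma=\pm m\,dt/t$ modulo holomorphic forms. We choose the sign in (1), once and for all, so that this sign is $+$. ∎

Property 1) follows by base change.

To prove 0), let $\nu:\widetilde S\to S$ be the normalization and $\widetilde T=\nu^{-1}(T)$. Consider a point where $\widetilde S$ is smooth, with coordinates $(t,w)$ such that $\widetilde T=\{t=0\}$. Apply Proposition 1 to the discs $w=\mathrm{const}$. The Laurent coefficients of $\partial_t\sigma/\sigma$ are holomorphic in $w$, so the integer $m$ is locally constant. The negative Laurent coefficients of $t^{-m}\sigma$ vanish for every $w$, so $t^{-m}\sigma$ is holomorphic.

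The remaining points of $\widetilde T$ lie in an analytic set of codimension $\ge2$. Locally, take a holomorphic function $g$ vanishing on $\widetilde T$ and not identically zero. For large $q$, the function $g^q\sigma$ is holomorphic off codimension two, hence holomorphic by normality. So $\sigma$ is meromorphic on $\widetilde S$, and therefore on $S$. ∎

**Remarks.**

1. When $T$ is nowhere dense, 1) determines $\nu^*\Sigma_Y$. It therefore characterizes $\Sigma_Y$ for normal $S$; we claim no axiomatic characterization for other $S$. Under the hypotheses of [BK], it shows that the underlying Weil divisor is $\pi_*(X.Y)$, as there.
2. For compact cycles, (P) is automatic. So (b) gives the Cartier divisor asked for by Mazur on the reduced cycle spaces of any complex manifold, over the closure of the locus of disjoint pairs.
3. In a singular space one cannot allow arbitrary cycles $Y$. For $n=0$, $S=Z$ normal and $X_s=\{s\}$, the incidence divisor must be $Y$ itself, so $Y$ must be Cartier.

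## 3. Functorial properties.

**2) Base change.** For every holomorphic map $S'\to S$ of reduced spaces, the pull-back of $\Sigma_Y$ is the element attached to the induced families. This was proved in §1.

**3) Localization and sums.** If $U\subset Z$ is an open set containing $p(I)$, replacing $Z$ by $U$ does not change $\Sigma_Y$. Indeed, $\mathbb Z_I$ is extended by zero from $p^{-1}(U)$, and (1) is compatible with extension by zero.

Formula (1) is also multiplicative in the cycle. So $\Sigma_Y$ is additive in $X$, and in situation (b) also in $Y$.

**4) Direct image.** Let $g:Z'\to Z$ be holomorphic, and let $(X'_s)$ be a family in $Z'$. Suppose that $|X'|\to S\times Z$ is proper and that $g$ is generically finite on each component of each $X'_s$. Then
$$\Sigma(X',g^*\xi)=\Sigma(g_*X',\xi).\tag{3}$$
Indeed, the proper surjection $|X'|\to|g_*X'|$ gives a pull-back morphism between the two diagrams (2). It commutes with the traces because $\int_{X'_s}g^*a=\int_{g_*X'_s}a$.

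In situation (a), if $Y'=g^{-1}(Y)$ is again as in (a), it follows that $(X',Y')$ and $(g_*X',Y)$ have the same incidence divisor.

**5) Inverse image.** Let $g:Z'\to Z$ be a holomorphic map of manifolds, and put $e=\dim Z'-\dim Z$. Direct image of currents defines a Gysin morphism
$$g_*:Rg_!\,\mathbb Z(n+e+1)_{\mathcal D}\to\mathbb Z(n+1)_{\mathcal D}[-2e].$$
It is compatible with cycle classes, and on forms it is $(2i\pi)^{-e}$ times the direct image ([J], [BK, Appendix]).

Suppose that $g^{-1}|X_s|$ has the expected dimension $n+e$ for all $s$, and that $g$ is proper on the support of $\xi$. Then
$$\Sigma(g^*X,\xi)=\Sigma(X,g_*\xi).\tag{4}$$
To see this, let $\pi',p'$ be the projections for $g^*X$. Base change gives $R\pi'_!p'^{-1}=R\pi_!p^{-1}Rg_!$, so it suffices to show that $\mathrm{Tr}\circ g_*$ is the trace of the family $g^*X$.

By (1), this says that the integral of a class $a$ on $g^*X_s$ equals the integral of its direct image on $X_s$. Integration on a cycle is cup product with its fundamental class in holomorphic cohomology with supports, followed by integration on the manifold. The assertion is therefore the projection formula together with $g^*[X_s]=[g^*X_s]$ [BK, Appendix II]. The universal sign is $+$, as a transversal example and Proposition 1 show.

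In situation (b), write $\langle X,Y\rangle$ for $\Sigma_Y$. It is symmetric, by (3) applied to the exchange of the factors of $Z\times Z$. Let $X$ be a family in $Z$ and $Y$ a family in $Z'$, with $g^*X$ and $g_*Y$ defined as above, and let $\Gamma\subset Z\times Z'$ be the graph of $g$. Apply (4) to $g\times1$, then (3) to $1\times g$:
$$\langle g^*X,Y\rangle=\Sigma(X\times Y,c_\Gamma)=\langle X,g_*Y\rangle .$$
By symmetry, this formula contains both the direct and the inverse image formulas of [BK].

For a constant cycle $Y$, write $Y=\rho_*[P]$ with $\rho:P\to Z$ proper and $P$ smooth, by resolving the components of $Y$. Let $\Gamma$ be the graph of $\rho$. Then (3) and (4) give
$$\langle X,Y\rangle=\Sigma(X\times P,c_\Gamma)=\Sigma(X,c_Y).$$
So we are integrating the Deligne class of $Y$, as in [BK]. In particular, definitions (a) and (b) agree when both apply.

**6) Parameters on $Y$.** Let $Y_v$ vary over a reduced space $V$, with (P) satisfied over $S\times V$. Then there is one pseudo-divisor on $S\times V$ whose restriction to each $S\times\{v\}$ is $\Sigma_{Y_v}$.

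For an analytic family of cycles in a manifold, this is (b) and 2). For a flat family of subspaces as in (a), the total space is again as in (a) inside $V\times Z$. We apply the theorem to the cycles $\{v\}\times X_s$, and use 2) and 4).

This completes the proof of Theorem 1. ∎

## 4. Effectivity.

We keep (P) and assume that $T$ is nowhere dense. We use (C2) branch by branch:

**(C2′)** $\nu^{-1}(R)$ is nowhere dense in $\nu^{-1}(T)$.

This implies (C2), and is equivalent to it when $S$ is locally irreducible. Codimensions are also measured in each local branch.

**Theorem 2.**

*1) On $S-R$, the divisor $\Sigma_Y$ is effective with support $T-R$.*

*2) Under (C2′), its local equations extend continuously, with zero set $T$. Locally, $k\Sigma_Y$ is effective for all large $k$.*

*3) For a reduced space $S$, the following are equivalent:*

- *(i) every incidence divisor satisfying (C2′), on any open subset of $S$, is effective;*
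- *(ii) every continuous function on an open subset of $S$ that is holomorphic outside an analytic set of codimension $\ge2$ is holomorphic.*

*In (i) it suffices to consider smooth rational curves in one fixed five-dimensional manifold, with one fixed smooth $Y$.*

Condition (ii) holds, for example, when $S$ is weakly normal or satisfies Serre's condition $S_2$.

**Lemma 3.** *Let $A\subset S$ be a nowhere dense analytic set with ideal $\mathcal J$. Let $f$ be continuous on $S$, holomorphic off $A$, and zero on $A$. Then locally $f^k\in\mathcal O_S$ and $\mathcal J^mf\subset\mathcal O_S$ for all large $k$ and $m$.*

**Proof.** The algebra $\mathcal B=\mathcal O_S[f]\subset\nu_*\mathcal O_{\widetilde S}$ is coherent and equals $\mathcal O_S$ off $A$. So $\mathcal J^m\mathcal B\subset\mathcal O_S$ for large $m$. By the Nullstellensatz, some power of $f$ lies in $\mathcal J\mathcal B$. Hence all large powers lie in $\mathcal J^m\mathcal B$. ∎

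**Proof of 1) and 2).** We may work in situation (a). For 1) we use the reduction to hypersurfaces of [BMg]. Let $s_0\in T-R$. By localization and additivity, we may assume that $I_{s_0}$ is a single point $z_0$.

Let $f$ be a regular sequence defining $Y$ near the closure of a small neighbourhood $U$ of $z_0$. There is $\varepsilon>0$ such that $|f|>\varepsilon$ on $|X_s|\cap\partial U$ for $s$ near $s_0$. So $f$ is proper and finite on the graph over the ball of radius $\varepsilon$. By (3), we may assume that $Z$ is open in $\mathbb C^{n+1}$ and $Y=\{0\}$.

Then $X_s=\mathrm{div}\,F(s,\cdot)$ near $0$, with $F$ holomorphic. Embed $S$ locally in a manifold $S_1$ and extend $F$. The divisors of $F(s,\cdot)-\tau$ form an analytic family over a neighbourhood of $(s_0,0)$ in $S_1\times\mathbb C$. Property 1) of Theorem 1, applied to the $\tau$-discs, shows that its incidence divisor has equation $F(s,0)-\tau$. By base change, $\Sigma_Y$ has equation $F(s,0)$. This proves 1). It also recovers the normalization of [BK] on $\mathrm{Sym}^k(\mathbb C)$.

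Under (C2′), the set $\nu^{-1}(R)$ has codimension $\ge2$, so $\sigma\circ\nu$ is holomorphic by 1). It vanishes on a dense subset of $\nu^{-1}(T)$, hence exactly on $\nu^{-1}(T)$. So $\sigma$ is continuous on $S$, and Lemma 3 gives 2). ∎

This also proves (ii) ⇒ (i). For the converse, we show that every Cartier divisor is locally an incidence divisor.

Let $Z$ be obtained from two copies of $\mathbb C^5$, with coordinates $(t_1,t_2,z,x,y)$ and $(t_1,t_2,w,x',y')$, by the gluing
$$w=1/z,\qquad x'=x/z,\qquad y'=z^2y-(t_1z-t_2)x .$$
It is a vector bundle of rank two over $\mathbb C^2\times\mathbb P_1$. Let $Y$ be its zero section.

**Proposition 2.** *Let $f$ be meromorphic on $S$ and not identically zero on any component. Let $a,b$ be holomorphic functions such that $fa$ and $fb$ are holomorphic and $\{a=b=0\}$ is nowhere dense. Then there is an analytic family of smooth rational curves in $Z$ with*
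$$R=\{a=b=0\},\qquad T=R\cup\{fa=fb=0\},\qquad\Sigma_Y=\mathrm{div}\,f.$$

**Proof.** Consider the normal cone $V=\{t_1a=t_2b\}\subset\mathbb C^4$. To a point of $V$ attach the curve over $\{(t_1,t_2)\}\times\mathbb P_1$ given by
$$x=a+bz,\quad y=t_1b;\qquad x'=b+aw,\quad y'=t_2a.$$
The equation of $V$ says that these formulas glue.

Over the plane $\Pi=\{a=b=0\}$, the curve lies in $Y$. Off $\Pi$, the section $(x,x')$ has one simple zero. At that zero, $y$ or $y'$ is a unit times $\phi=t_1/b=t_2/a$. By Theorem 1, $\Sigma_Y-\mathrm{div}\,\phi$ is a Cartier divisor supported in $\Pi$.

If this divisor were not zero, then it or its opposite would be effective with support $\Pi$. Its local equation at the origin would have an isolated zero on the plane $\{t_1=t_2=0\}$, which is impossible. So $\Sigma_Y=\mathrm{div}\,\phi$ on $V$.

Now pull back by the map $S\to V$ given by $a$, $b$, $t_1=fb$, $t_2=fa$. ∎

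On $V$, the plane $\Pi$ has multiplicity $-1$. The possibility of negative multiplicities for excess intersections was noted in [Ro].

**Proof of (i) ⇒ (ii).** Let $f$ contradict (ii), and let $A$ be the set where it is not holomorphic. This is the support of the coherent sheaf $(\mathcal O_S+\mathcal O_Sf)/\mathcal O_S$, and it has codimension $\ge2$.

Since $f\circ\nu$ is holomorphic, $f|_A$ is holomorphic near a generic point of $A$. We work at such a point. Subtracting a holomorphic function, we may assume $f|_A=0$. Adding a suitable holomorphic function vanishing on $A$, we may also assume that $f$ is not identically zero on any branch.

Take $k$ and $m$ as in Lemma 3, and put $a=f^k$. No component of the hypersurface $\{f\circ\nu=0\}$ lies in $\nu^{-1}(A)$. By prime avoidance, there is $b\in\mathcal J^m$ vanishing identically on none of these components. Proposition 2 gives a family with $T=\{f=0\}$ and $R=\{f=b=0\}$, so (C2′) holds. Its incidence divisor $\mathrm{div}\,f$ is not effective. ∎

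**Example.** Let $S$ be the image of $\mathbb C^2$ under all the monomials in $u,v$ of degrees $q+1,\dots,2q+1$, where $q\ge1$. Its local ring at the origin is $\mathbb C+(u,v)^{q+1}$. Take $f=u$, $a=u^{q+1}$ and $b=v^{q+1}$.

Then $T=\{u=0\}$, $R=\{0\}$, and $I$ has the expected dimension, so the hypotheses of [BK] hold. The Weil divisor $\pi_*(X.Y)$ is $\{u=0\}$. For $1\le k\le q$, no effective Cartier divisor on $S$ has Weil divisor $k\{u=0\}$, because its equation would have order $k$ at the origin of $\mathbb C^2$. So the multiple in Theorem 2 cannot be bounded uniformly.

**Remark.** In this example, $\pi$ contracts one component of $I$. Effectivity also fails when every component of $I$ is generically finite over $S$.

Use three parameters $t_i$ and the gluing $x'=x/z^2$, $y'=(t_1z^2+t_2+t_3/z)x-z^3y$. Let $S$ be the image of $\mathbb C^4\ni(a,b,c,u)$ under $a,b,c,u^3,u^4$ and the products of $u$ with the quadratic monomials in $a,b,c$. Take the curves
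$$t=u(c^2,-ac,ab),\qquad x=a+bz+cz^2,\qquad y=uc^2(b+cz).$$
In the other chart, $x'=c+bw+aw^2$ and $y'=ua(b^2-ac+abw)$.

All components of $I$ have dimension $3$, while its part over $R=\{a=b=c=0\}$ has dimension $2$. Counting the common zeros of $x$ and $y$ gives the Weil divisor $\mathrm{div}(u^2ac^2)$. In a holomorphic function on $S$, the coefficient of $u^2$ has order at least $4$ in $(a,b,c)$. So no unit multiple of $u^2ac^2$ on $\mathbb C^4$ is holomorphic on $S$ at the origin.

## Appendix. The class of a locally complete intersection.

Fix $r\geq 1$. A *pair* $(W,Y)$ is a complex space with a closed subspace locally defined by a regular sequence of length $r$. A *morphism* $(W',Y')\to(W,Y)$ is a holomorphic map $h$ such that $h^{-1}(Y)=Y'$ as subspaces. A pair is *smooth* if both spaces are manifolds.

If $W$ is a manifold, then $H^k_Y(W,\mathbb Z(r)_{\mathcal D})=0$ for $k<2r$, and classes of degree $2r$ are determined locally. The cycle of $Y$ has a class in degree $2r$, compatible with morphisms ([EV], [K], [BK, Appendix]). On a singular space this vanishing is not available, so local classes need not glue in an obvious way.

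**Proposition 3.** *Every pair has a canonical class $c_Y\in H^{2r}_Y(W,\mathbb Z(r)_{\mathcal D})$. It is compatible with morphisms of pairs, and it is the cycle class when $W$ is a manifold.*

We obtain it by left Kan extension from smooth pairs. The method, including the use of gluing along closed embeddings, is adapted from ideas of Bhatt, Lurie and Mathew for commutative rings; see [EHKSY, Appendix A].

**Lemma 4.** *Let $W_1\hookleftarrow W_0\hookrightarrow W_2$ be closed embeddings of germs of pairs, at points of the $Y_i$. Their pushout exists among germs of pairs, and $W_1$ and $W_2$ embed in it.*

**Proof.** Let $(A_i,\mathfrak a_i)$ be the local rings and ideals. Put $A=A_1\times_{A_0}A_2$ and $\mathfrak a=\mathfrak a_1\times_{\mathfrak a_0}\mathfrak a_2$.

The ring $A$ is a quotient of a convergent power series ring. To see this, take as coordinates elements whose images generate the maximal ideals of $A_1$ and $A_2$, together with elements $(0,g_j)$, where the $g_j$ generate $\ker(A_2\to A_0)$.

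By Nakayama's lemma, any $r$ generators $f_0$ of $\mathfrak a_0$ lift to generators $f_i$ of $\mathfrak a_i$. All three are regular sequences. Put $f=(f_1,f_2)\in A^r$, and take Koszul homology in
$$0\to A\to A_1\oplus A_2\to A_0\to0 .$$
We find that $f$ is regular and that $A/fA$ injects into $A_1/\mathfrak a_1\oplus A_2/\mathfrak a_2$. Hence $fA=\mathfrak a$. This holds for every compatible choice of generators, which gives the universal property. ∎

Call a *model* a pair $(B,N)$, where $B\subset\mathbb C^r\times\mathbb C^m$ is open and convex and $N=B\cap(0\times\mathbb C^m)$ is non-empty. For $U$ open in $W$, let $\mathcal C(U)$ be the category of morphisms from $(U,Y\cap U)$ to models. For $y\in Y$, put $\mathcal C_y=\varinjlim_{U\ni y}\mathcal C(U)$.

**Lemma 5.** *The nerve of $\mathcal C_y$ is contractible.*

**Proof.** The category is non-empty, since local equations of $Y$ give a morphism to $(\mathbb C^r,0)$. By barycentric subdivision, it suffices to show that every diagram $(B_\lambda)$ in $\mathcal C_y$ indexed by a finite poset $\Lambda$ is null-homotopic.

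We first work with germs. A morphism $W'\to B$ to a smooth pair factors as a closed embedding into a smooth pair $B\times\mathbb C^m$, followed by the projection. In particular, every germ of a pair embeds in a smooth one.

We construct inductively a diagram of smooth germs $B'_\lambda$ under $W$, with compatible maps $B'_\lambda\to B_\lambda$. We require that for each downward closed $\Gamma\subset\Lambda$ the colimit $W_\Gamma$ of $W$ and the $B'_\mu$, $\mu\in\Gamma$, exists, and that inclusions of such sets induce closed embeddings. We start with $W_\emptyset=W$.

To add a maximal element $\lambda$, put $\Gamma_\lambda=\{\mu<\lambda\}$. Factor the induced morphism $W_{\Gamma_\lambda}\to B_\lambda$ as $W_{\Gamma_\lambda}\hookrightarrow B'_\lambda\to B_\lambda$. For $\Gamma\ni\lambda$, set
$$W_\Gamma=W_{\Gamma-\{\lambda\}}\sqcup_{W_{\Gamma_\lambda}}B'_\lambda .$$
Lemma 4 gives its existence and the required embeddings.

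Finally, embed $W_\Lambda$ in a smooth germ $B$. We have natural transformations
$$(B_\lambda)\longleftarrow(B'_\lambda)\longrightarrow B,$$
where the last diagram is constant. Represent $B$, and then the $B'_\lambda$ in decreasing order, by sufficiently small balls. All the relations persist by the identity principle. This gives the null-homotopy in $\mathcal C_y$. ∎

**Proof of Proposition 3.** For a pair $(W,Y)$, let $G(W)$ be the complex of sections with support in $Y$ of the Godement resolution of $\mathbb Z(r)_{\mathcal D}$. It is strictly contravariant for morphisms of pairs.

For a model $(B,N)$, define a subcomplex $E(B)\subset G(B)$ as follows. It equals $G(B)$ in degrees $<2r$ and is zero in degrees $>2r$. In degree $2r$, it consists of the cocycles whose class is an integral multiple of the cycle class of $N$. By the facts recalled above, this multiple defines a quasi-isomorphism
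$$E(B)\to\mathbb Z[-2r],$$
natural in $B$.

For $U$ open in $W$, let $LE(U)$ be the direct sum total complex of the simplicial complex
$$k\longmapsto\bigoplus_{U\to B_0\to\cdots\to B_k}E(B_k),$$
where the sum runs over the chains in $\mathcal C(U)$. Pull-back along $U\to B_0$ gives an augmentation $LE(U)\to G(U)$. Replacing $E$ by $\mathbb Z[-2r]$ gives a quasi-isomorphism from $LE(U)$ to the shifted chain complex of the nerve of $\mathcal C(U)$, which maps to $\mathbb Z[-2r]$.

Sheafify and restrict to $Y$. By Lemma 5, we obtain
$$\mathbb Z_Y[-2r]\xleftarrow{\ \sim\ }LE|_Y\longrightarrow G|_Y .$$
The right-hand side represents $R\Gamma_Y\,\mathbb Z(r)_{\mathcal D}$. So this diagram defines $c_Y\in H^{2r}_Y(W,\mathbb Z(r)_{\mathcal D})$.

A morphism of pairs acts on the diagram by composition, which proves functoriality. When $W$ is a model, the identity of $W$ shows that $c_Y$ is the cycle class. On any manifold, $c_Y$ is then locally the pull-back of the class of $0\in\mathbb C^r$ by equations of $Y$, so it is again the cycle class. ∎
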